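\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

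\title[Capillary Alexandrov-Fenchel inequalities via the Gauss map]{Alexandrov-Fenchel inequalities for capillary hypersurfaces in hyperbolic space via the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Alexandrov-Fenchel inequalities of Mei and Weng for convex capillary hypersurfaces in a hyperbolic half-space. In a suitable conformal chart of de Sitter space, the Gauss images are graphs over a fixed hemisphere, and the fully nonlinear flow of Mei and Weng becomes a quasilinear equation in divergence form with homogeneous Neumann condition. One evolution inequality then replaces their curvature estimates. The proof also removes their assumption that the hypersurface is enclosed by a spherical cap.
\end{abstract}

\maketitle

\section{Introduction}

The quermassintegral $\W_k(\Omega)$ of a compact convex set $\Omega\subset\HH^{n+1}$ is a multiple of the measure of the totally geodesic $k$-planes meeting $\Omega$, so it is monotone under inclusion (see \cite[Chapter 17]{Santalo}, \cite{Solanes}). If $\p\Omega$ is smooth, with normalized mean curvatures $H_k$, then $\W_0(\Omega)=|\Omega|$ and
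\begin{equation}\label{closed-rec}
\W_{k+1}(\Omega)=\frac1{n+1}\int_{\p\Omega}H_k\,dA-\frac{k}{n+2-k}\W_{k-1}(\Omega),\qquad 0\le k\le n-1,
\end{equation}
where the last term is absent for $k=0$. When the boundary moves with normal speed $f$, one has (see \cite[Proposition 3.1]{WX})
\begin{equation}\label{closed-var}
\frac{d}{dt}\W_k(\Omega_t)=\frac{n+1-k}{n+1}\int_{\p\Omega_t}fH_k\,dA,\qquad 0\le k\le n.
\end{equation}
The Alexandrov-Fenchel inequalities say that geodesic balls minimize $\W_k$ when $\W_l$ is prescribed and $l<k$. Wang-Xia \cite{WX} proved them for $h$-convex domains. Brendle-Guan-Li \cite{BGL} treated convex domains and $k=n$ with a locally constrained inverse curvature flow, and Hu-Li \cite{HL} treated $k=n-1$ using the duality with de Sitter space. Recently Wei-Zhang \cite{WZ} obtained all cases for convex bodies by a variational argument based on support measures and mixed Hessian inequalities.

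For hypersurfaces with boundary, the corresponding theory was begun by Scheuer-Wang-Xia \cite{SWX} in the Euclidean ball. It was extended to capillary boundaries in the ball \cite{WengXia,PS}, in the Euclidean half-space \cite{WWX,HWYZ,MWWX}, in a hyperbolic half-space by Mei-Weng \cite{MW}, and in a horoball by Guo-Weng \cite{GW}. Our purpose is to give a simpler proof of the main theorem of \cite{MW}.

To state it, equip $\RR^{n+1,1}$ with the basis $E_0,\dots,E_{n+1}$ and the product $\ip ab=-a_0b_0+\sum_{i\ge1}a_ib_i$, and put
\[
\HH^{n+1}=\{\ip xx=-1,\ x_0>0\},\quad \cH=\HH^{n+1}\cap\{x_{n+1}=0\},\quad \cH^+=\HH^{n+1}\cap\{x_{n+1}\ge0\}.
\]

\begin{defn}
Let $\Sigma\subset\cH^+$ be a smooth, compact, connected, embedded hypersurface with $\Sigma\cap\cH=\p\Sigma\neq\emptyset$. Let $\wh\Sigma$ be the compact domain bounded by $\Sigma$ and $\cH$, let $\wh{\p\Sigma}=\wh\Sigma\cap\cH$, and let $\nu$ be the outward unit normal of $\Sigma$. We call $\Sigma$ \emph{capillary} with contact angle $\theta$ if $\nu_{n+1}=\cos\theta$ on $\p\Sigma$. It is \emph{convex} (\emph{strictly convex}) if its principal curvatures are nonnegative (positive).
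\end{defn}

In the Poincar\'e coordinates $y=(x_1,\dots,x_{n+1})/(1+x_0)$, the model examples are
\[
\C_{\theta,r}=\{y:\ |y+r\cos\theta\,E_{n+1}|=r,\ y_{n+1}\ge0\},\qquad 0<r<1/\sin\theta .
\]
These hypersurfaces, and their images under isometries preserving $\cH^+$, are called \emph{geodesic spherical caps}. Write $\W^\cH_k$ for the quermassintegrals in $\cH\cong\HH^n$. The capillary quermassintegrals are $\A_{0,\theta}(\wh\Sigma)=|\wh\Sigma|$ and, for $0\le k\le n-1$,
\begin{equation}\label{rec}
\A_{k+1,\theta}(\wh\Sigma)=\frac1{n+1}\Big(\int_\Sigma H_k\,dA-\cos\theta\sin^k\theta\;\W_k^\cH(\wh{\p\Sigma})\Big)-\frac{k}{n+2-k}\A_{k-1,\theta}(\wh\Sigma).
\end{equation}
Unwinding this recursion gives the alternating sums that define them in \cite{MW}. The function $f_{k,\theta}(r)=\A_{k,\theta}(\wh{\C_{\theta,r}})$ is strictly increasing, see Proposition \ref{caps}.

\begin{thm}\label{main}
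Let $n\ge2$ and let $\Sigma\subset\cH^+$ be a convex capillary hypersurface with contact angle $\theta\in(0,\frac\pi2]$. Then for $1\le k\le n-1$,
\begin{equation}\label{AF}
\A_{n,\theta}(\wh\Sigma)\ge (f_{n,\theta}\circ f_{k,\theta}^{-1})\big(\A_{k,\theta}(\wh\Sigma)\big),
\end{equation}
with equality exactly when $\Sigma$ is a geodesic spherical cap.
\end{thm}

This is \cite[Theorem 1.3]{MW}, except that there $\Sigma$ is also required to lie in some $\wh{\C_{\theta,r}}$. As noted in \cite{MW}, that requirement can fail. Taking $n=2$ and using \eqref{rec}, we obtain the Minkowski type inequality of \cite{MW} without it as well.

\begin{cor}
A convex capillary surface in $\cH^+\subset\HH^3$ with $\theta\in(0,\frac\pi2]$ satisfies
\[
2\int_\Sigma H_1\,dA\ge 2|\wh\Sigma|+\sin\theta\cos\theta\,|\p\Sigma|+6\,(f_{2,\theta}\circ f_{1,\theta}^{-1})\Big(\frac{|\Sigma|-\cos\theta\,|\wh{\p\Sigma}|}{3}\Big),
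\]
with equality exactly for geodesic spherical caps.
\end{cor}

The deformation we use is the flow of \cite{MW}, and the simplification lies in its analysis. In \cite{MW} the flow is a fully nonlinear equation with a nonlinear oblique boundary condition. Its study takes barriers, a star-shapedness estimate, upper and lower bounds for $H_n/H_{n-1}$ (the latter through an auxiliary capillary support function), a uniform bound for the mean curvature, and the regularity theory of fully nonlinear oblique problems.

We follow the Gauss map instead. Its image meets the hypersurface $\{\xi_{n+1}=\cos\theta\}$ of de Sitter space orthogonally, whatever the value of $\theta$. An explicit conformal chart straightens this hypersurface and turns the flow into
\[
\rho^{n+1}\p_t\varphi=\frac{\sin\theta}{n}\dv\Big(\frac{\rho^nD\varphi}{\sqrt{1-|D\varphi|^2}}\Big),\qquad \rho=\frac{\sin\theta}{\cos\varphi+\cos\theta\,z_{n+1}},
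\]
for a function $\varphi(z,t)$ on the hemisphere with zero normal derivative. The divergence structure gives a conservation law, which replaces the enclosing cap, and an energy identity, which gives convergence. The gradient bound is an elementary consequence of convexity, and the higher estimates follow from the classical quasilinear theory. It remains to see that strict convexity is not lost in finite time, and for this a crude evolution inequality suffices.

Several ingredients are known. The duality between hyperbolic and de Sitter space is described in \cite[Chapter 10]{Gerhardt} and was applied to closed hypersurfaces in \cite{AHL,Scheuer,HL}. The equation above is a weighted Lorentzian analogue of the flow of Guan-Li \cite{GL15}. Our chart is the classical embedding of de Sitter space in the Einstein cylinder, composed with a boost. A conformal straightening of the support appears in \cite{SWX}, and the light-cone model is used for capillary problems in de Sitter space in \cite{MMY}. The Minkowski formula is due to Chen-Pyo \cite{CP}, and the first variation formula and the boundary inequality for the mean curvature are in \cite{MW}; we reprove all three. The equality case follows the scheme of \cite{GL09,SWX}.

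\medskip
\noindent\textbf{Organization.} Section \ref{sec2} contains the first variation formula and the geometry of the Gauss map. In Section \ref{sec3} we construct the chart and prove that the flow converges. Theorem \ref{main} is proved in Section \ref{sec4}.

\section{Quermassintegrals and the Gauss map}\label{sec2}

\subsection{Notation and conventions}
Throughout, $n\ge2$, $c=\cos\theta\in[0,1)$ and $s=\sin\theta$. For positive principal curvatures and $1\le k\le n-1$, Newton's inequalities give
\begin{equation}\label{newton}
H_kH_{n-1}\ge H_{k-1}H_n,
\end{equation}
with equality only at umbilical points. If $A$ is a Codazzi tensor, then the Newton tensor $\p H_k/\p A$ is divergence free, its trace is $kH_{k-1}(A)$, and its contraction with $A$ is $kH_k(A)$, see \cite{Reilly}.

Let $x:M\to\cH^+$ parametrize a capillary hypersurface $\Sigma$. Let $\mu$ be the outward unit conormal of $\p\Sigma$ in $\Sigma$, and $\bar\nu$ the outward unit normal of $\p\Sigma$ in $\cH$. Then
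\begin{equation}\label{frame}
E_{n+1}=c\nu-s\mu,\qquad \nu=cE_{n+1}+s\bar\nu\qquad\text{on }\p M.
\end{equation}
Differentiating the second identity along $\p M$ shows that $d\nu$ preserves $T\p\Sigma$. Hence $\mu$ is a principal direction, with curvature $\kappa_\mu$ say, and the other principal curvatures of $\Sigma$ are $s$ times those of $\p\Sigma\subset\cH$.

The support function with respect to the origin $E_0$ is $v=\nu_0$. The vector $Y=x_0E_{n+1}+x_{n+1}E_0$ is tangent to $\HH^{n+1}$ at $x$, and $|Y|^2=x_0^2-x_{n+1}^2\le x_0^2$. Therefore
\begin{equation}\label{V}
V:=x_0-c\ip Y\nu=(1-c\nu_{n+1})x_0+c\nu_0x_{n+1}\quad\text{satisfies}\quad (1-c)x_0\le V\le 2x_0.
\end{equation}

If $\Sigma$ is convex, then $\wh\Sigma$ is connected and locally convex, hence convex. After an isometry preserving $\cH^+$, we may assume that $E_0$ is an interior point of $\wh{\p\Sigma}$. The only supporting hyperplane of $\wh\Sigma$ through $E_0$ is then $\cH$, which is not tangent to $\Sigma$. So $v>0$ on $\Sigma$.

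\subsection{The first variation}

\begin{prop}\label{variation}
If capillary hypersurfaces $\Sigma_t$ with contact angle $\theta$ move with normal speed $f$, then
\[
\frac{d}{dt}\A_{k,\theta}(\wh{\Sigma_t})=\frac{n+1-k}{n+1}\int_{\Sigma_t}fH_k\,dA,\qquad 0\le k\le n.
\]
\end{prop}

\begin{proof}
Write $\p_tx=f\nu+\T$ with $\T$ tangential, and let $S$ be the Weingarten map. With derivatives taken on $\Sigma_t$, the standard variation formulas are
\begin{gather*}
\p_t\nu=fx-\n f+S\T,\qquad \p_t\,dA=(nH_1f+\dv\T)\,dA,\\
\p_tS=-\n^2f+f(\mathrm{Id}-S^2)+\n_\T S.
\end{gather*}
On $\p M$ both $\p_tx$ and $\p_t\nu$ are orthogonal to $E_{n+1}$. By \eqref{frame}, this gives $\ip\T\mu=f\cot\theta$ and $\n_\mu f=\kappa_\mu f\cot\theta$, and $\p\Sigma_t$ moves in $\cH$ with normal speed $f/s$. For $0\le k\le n-1$, the divergence theorem yields
\[
\frac d{dt}\int_{\Sigma_t}H_k\,dA=\int_{\Sigma_t}f\big((n-k)H_{k+1}+kH_{k-1}\big)dA+\cot\theta\int_{\p\Sigma_t}f\Big(H_k-\kappa_\mu\frac{\p H_k}{\p\kappa_\mu}\Big).
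\]
The last bracket equals $\frac{n-k}{n}s^kH_k^{\p\Sigma}$, where $H_k^{\p\Sigma}$ refers to $\p\Sigma_t\subset\cH$. By \eqref{closed-var} in $\cH$, the boundary term is $cs^k\frac d{dt}\W_k^\cH(\wh{\p\Sigma_t})$. The assertion is clear for the volume, and now follows from \eqref{rec} by induction.
\end{proof}

The next lemma serves only to show that the inverse functions in Section \ref{sec4} are evaluated within their domains.

\begin{lem}\label{positive}
If $\Sigma$ is convex, then $\A_{k,\theta}(\wh\Sigma)>0$ for $1\le k\le n$.
\end{lem}

\begin{proof}
Put $B=\wh{\p\Sigma}$ and $a_k=\int_0^\theta\sin^k\alpha\,d\alpha$. As $B\subset\wh\Sigma$, it suffices to prove
\begin{equation}\label{closed-form}
\A_{k,\theta}(\wh\Sigma)=\W_k(\wh\Sigma)-\W_k(B)+\frac{k\,a_k}{n+1}\W^\cH_{k-1}(B),
\end{equation}
where $\W_k$ is the quermassintegral of a compact convex subset of $\HH^{n+1}$. This is immediate for $k=0,1$. Formula \eqref{closed-rec} holds for all such sets if the curvature integrals are taken over the unit normal bundle (see e.g.\ \cite[Section 2.2]{WZ}). The normal bundle of $B$ arises from that of $\wh\Sigma$ on replacing $\Sigma$ by a flat face and by the normals $\cos\alpha\,E_{n+1}+\sin\alpha\,\bar\nu$, $0\le\alpha\le\theta$, along $\p\Sigma$. For $k\ge1$, these two pieces contribute
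\[
\frac{k\,a_{k-1}}{n}\int_{\p\Sigma}H^{\p\Sigma}_{k-1}=k\,a_{k-1}\Big(\W_k^\cH(B)+\frac{k-1}{n+2-k}\W^\cH_{k-2}(B)\Big)
\]
to the integral of $H_k$. Since $(k+1)a_{k+1}=ka_{k-1}-cs^k$, the right side of \eqref{closed-form} satisfies the recursion \eqref{rec}.
\end{proof}

\subsection{The Gauss map}\label{sec-gauss}
Let $\Sigma$ be strictly convex. Then $\nu$ is a spacelike immersion of $M$ into de Sitter space $\Sp^{n+1}_1=\{\ip\xi\xi=1\}$, with future unit normal $x$. \emph{From now on $M$ carries the metric $g=\ip{d\nu}{d\nu}$}, with connection $\n$ and area element $dA^*=H_n\,dA$, and we identify $TM$ with its image under $d\nu$. The shape operator $\tau$ of this immersion, defined by $dx=d\nu\circ\tau$, has eigenvalues $\tau_i=1/\kappa_i$. Thus
\[
H_j(\tau)\,dA^*=H_{n-j}\,dA,\qquad R:=\frac1n\tr\tau=\frac{H_{n-1}}{H_n}.
\]
The tensor $\tau$ is Codazzi, and the sectional curvatures of $g$ in the principal planes are $1-\tau_i\tau_j$. In an orthonormal frame $e_i=\n_i\nu$, the equations of Gauss and Weingarten give
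\begin{equation}\label{structure}
\n_ix=\tau_{ij}e_j,\qquad \n_i\n_j\nu=\tau_{ij}x-\delta_{ij}\nu,\qquad \n_i\n_jx=\n_k\tau_{ij}\,e_k+(\tau^2)_{ij}x-\tau_{ij}\nu .
\end{equation}
Consider the vector field
\[
W=(1-c\nu_{n+1})\n\nu_0+c\nu_0\n\nu_{n+1}.
\]
By \eqref{structure} and \eqref{V},
\begin{equation}\label{symW}
\tfrac12(\n_iW_j+\n_jW_i)=V\tau_{ij}-v\delta_{ij}.
\end{equation}
The vector $\mu$ is also the outward unit conormal for $g$, and it is an eigenvector of $\tau$. From \eqref{frame},
\begin{equation}\label{bdry}
\n_\mu v=v\cot\theta,\qquad \n_\mu\nu_{n+1}=-s,\qquad \ip W\mu=0\qquad\text{on }\p M.
\end{equation}
Contract \eqref{symW} with the Newton tensor of $H_{n-k+1}(\tau)$ and integrate. The boundary term vanishes by \eqref{bdry}, and we obtain the Minkowski formula of \cite{CP}:
\begin{equation}\label{mink}
\int_\Sigma(VH_{k-1}-vH_k)\,dA=0,\qquad 1\le k\le n.
\end{equation}

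\section{The locally constrained flow as a quasilinear equation}\label{sec3}

Following \cite{BGL,MW}, we move strictly convex capillary hypersurfaces, keeping the contact angle fixed, by
\begin{equation}\label{flow}
\ip{\p_tx}{\nu}=f:=VR-v .
\end{equation}
By \eqref{mink},
\begin{equation}\label{monotone}
\int_\Sigma fH_k\,dA=\int_\Sigma V\,\frac{H_kH_{n-1}-H_{k-1}H_n}{H_n}\,dA,\qquad 1\le k\le n.
\end{equation}
So Proposition \ref{variation} and \eqref{newton} show that $\A_{n,\theta}$ is constant along \eqref{flow}, and that $\A_{k,\theta}$ is nondecreasing for $1\le k\le n-1$. The goal of this section is the following result.

\begin{thm}\label{flow-thm}
Let $\Sigma_0$ be a strictly convex capillary hypersurface with $\theta\in(0,\frac\pi2]$ and $v>0$. Then \eqref{flow} has a strictly convex solution starting from $\Sigma_0$ for all $t\ge0$, and it converges smoothly to a cap $\C_{\theta,r}$.
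\end{thm}

\subsection{Scalar equation}
Let $\bar\Sp^n_+=\{z\in\Sp^n:z_{n+1}\ge0\}$, with round metric $\sigma$, connection $D$ and outward conormal $\eta$. For $\xi\in\Sp_1^{n+1}$ with $\xi_0>0$ and $\xi_{n+1}\ge c$, define $\rho>0$, $\psi\in(0,\pi)$ and $z\in\bar\Sp^n_+$ by
\begin{equation}\label{chart}
\rho\,(\sin\psi,\cos\psi)=\Big(\xi_0,\frac{1-c\xi_{n+1}}{s}\Big),\qquad \rho z=\Big(\xi_1,\dots,\xi_n,\frac{\xi_{n+1}-c}{s}\Big).
\end{equation}
This is consistent, because $\ip\xi\xi=1$ says exactly that the two vectors on the right have the same Euclidean length. Eliminating $\xi_{n+1}$ gives
\[
\rho=\rho(\psi,z)=\frac{s}{\cos\psi+cz_{n+1}}\ge\frac s2 .
\]
Hence $(\psi,z)$ is a chart onto $U=\{0<\psi<\pi,\ \cos\psi+cz_{n+1}>0\}$, in which $\{\xi_{n+1}=c\}$ corresponds to the equator. Differentiating \eqref{chart}, we find
\begin{gather}
\ip{d\xi}{d\xi}=|d(\rho z)|^2-d(\rho\sin\psi)^2-d(\rho\cos\psi)^2=\rho^2(\sigma-d\psi^2),\label{conformal}\\
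(1-c\xi_{n+1})\,d\xi_0+c\xi_0\,d\xi_{n+1}=s\rho^2d\psi.\label{oneform}
\end{gather}

Let $\nu$ parametrize a graph $\{\psi=\varphi(z)\}\subset U$ over $\bar\Sp^n_+$. It is spacelike if and only if $|D\varphi|<1$. In that case let $x\in\HH^{n+1}$ be its future unit normal, define $\tau$, $V$ and $W$ as before, and put $\omega=\sqrt{1-|D\varphi|^2}$. The form \eqref{oneform} takes the value $V>0$ on $x$, and its tangential part is dual to $W$. Since $g=\rho^2(\sigma-d\varphi^2)$, it follows that
\begin{equation}\label{graph}
x=\frac{\p_\psi+D\varphi}{\rho\,\omega},\qquad V=\frac{s\rho}{\omega},\qquad W=s\rho^2\n\varphi=\frac{s\,D\varphi}{\omega^2},\qquad dA^*=\rho^n\omega\,d\sigma .
\end{equation}
Applying the differential of $\xi_{n+1}=c+s\rho z_{n+1}$ to $x$ gives
\begin{equation}\label{neumann}
x_{n+1}=-\frac s\omega D_\eta\varphi\qquad\text{on the equator}.
\end{equation}
We call $\varphi$ \emph{admissible} if its graph lies in $U$, $|D\varphi|<1$, $D_\eta\varphi=0$ on the equator, and $\tau>0$.

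\begin{prop}\label{correspondence}
The graphs of admissible functions are exactly the Gauss images of the strictly convex capillary hypersurfaces with $v>0$.
\end{prop}

\begin{proof}
In either situation $\tau>0$ and $v>0$, while $x_{n+1}=0$ and $\nu_{n+1}=c$ on the boundary. Since $\n x_{n+1}=\tau\n\nu_{n+1}$, these two functions have the same critical points. At such a point $E_{n+1}=\nu_{n+1}\nu-x_{n+1}x$, and so
\begin{equation}\label{critical}
v\,\nu_{n+1}=x_0x_{n+1},\qquad \nu_{n+1}^2=1+x_{n+1}^2 .
\end{equation}
We also use that a local diffeomorphism from a compact connected manifold to $\bar\Sp^n_+$, taking interior to interior and boundary to boundary, is a covering and hence a diffeomorphism.

Start with a hypersurface. By \eqref{critical}, $\nu_{n+1}\ge1$ at each interior critical point, so $\nu_{n+1}>c$ in the interior. Thus $\nu$ maps into the chart. As $\nu$ is spacelike and $\p_\psi$ is timelike, $z\circ\nu$ is a local diffeomorphism, hence a diffeomorphism. So the Gauss image is a graph, and it is admissible by \eqref{neumann}.

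Conversely, start with an admissible function. Then $x$ is an immersion with unit normal $\nu$ and principal curvatures $1/\tau_i$. In the interior $\nu_{n+1}>c\ge0$, so \eqref{critical} gives $x_{n+1}>0$ at each interior critical point, and therefore at each interior point. Since $v>0$, the radial projection of $x$ from $E_0$ to $\bar\Sp^n_+$ is a local diffeomorphism, hence a diffeomorphism. Thus $x$ is an embedding and $\nu$ points outward.
\end{proof}

For a family of admissible functions, \eqref{graph} shows that the normal speed is
\begin{equation}\label{speed}
\ip{\p_tx}\nu=-\ip{x}{\p_t\nu}=\frac\rho\omega\,\p_t\varphi .
\end{equation}
On the other hand, the trace of \eqref{symW} is $n(VR-v)=\dv_gW$. Computing this divergence with \eqref{graph}, we see that \eqref{flow} is equivalent to
\begin{equation}\label{scalar}
\rho^{n+1}\p_t\varphi=\frac sn\dv_\sigma\Big(\frac{\rho^nD\varphi}{\omega}\Big)\ \text{ in }\Sp^n_+,\qquad D_\eta\varphi=0\ \text{ on }\p\Sp^n_+,
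\end{equation}
where $\rho=\rho(\varphi(z,t),z)$. The constant solutions are the caps.

\begin{prop}\label{caps}
A constant $\psi\in(0,\frac\pi2)$ is admissible and corresponds to $\C_{\theta,r}$ with $rs=\tan\frac\psi2$. For $1\le k\le n$ we have $f_{k,\theta}'>0$ and $f_{k,\theta}(0+)=0$. Moreover, $f_{n,\theta}$ maps $(0,1/s)$ onto $(0,\infty)$.
\end{prop}

\begin{proof}
Let $a=\cos\psi\,E_0-\cot\theta\sin\psi\,E_{n+1}$. By \eqref{chart}, $\ip a\nu=-s^{-1}\sin\psi$ on the graph. So $a+s^{-1}\sin\psi\,\nu$ is orthogonal to $\nu$ and to the graph. It is a future unit timelike vector, hence it equals $x$. Therefore $\tau=s^{-1}\sin\psi\,\mathrm{Id}$ and $\ip ax=-1$. In Poincar\'e coordinates the last equation reads
\[
|y|^2+2\cot\theta\tan\tfrac\psi2\;y_{n+1}=\tan^2\tfrac\psi2,
\]
which is the equation of $\C_{\theta,r}$.

By \eqref{speed}, the caps move with normal speed $\rho>0$ as $\psi$ increases, so $f_{k,\theta}'>0$ by Proposition \ref{variation}. All terms in \eqref{rec} tend to zero as $r\to0$. Finally,
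\[
(n+1)\frac{d}{d\psi}\A_{n,\theta}=\int_{\Sp^n_+}\rho^{n+1}d\sigma\ge C^{-1}(\cos\psi)^{-n},
\]
as one sees by integrating over $\{z_{n+1}\le\cos\psi\}$ only. The right side is not integrable at $\frac\pi2$.
\end{proof}

\subsection{Evolution of the mean curvature}
Let $\varphi$ be a smooth admissible solution of \eqref{scalar}. The tangential part of $\p_t\nu$ is a multiple of $W$, which is tangent to $\p M$. So we may reparametrize by diffeomorphisms of $M$ to achieve $\p_t\nu=fx$. Differentiating the relations $\ip x\nu=0$, $\ip{x}{d\nu}=0$ and $dx=d\nu\circ\tau$ in time then gives
\begin{equation}\label{evolution}
\p_tx=f\nu+\n f,\qquad \p_t\tau=\n^2f+f(\mathrm{Id}-\tau^2).
\end{equation}
Let $H=\tr\tau^{-1}$ be the mean curvature of $\Sigma_t$, and put
\[
\cL=\p_t-\frac Vn\Delta-R\,\n_W .
\]

\begin{prop}\label{H-prop}
As long as $x_0+|\tau|\le\Lambda$, there is a constant $C=C(n,\theta,\Lambda)$ such that
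\[
\cL H\le CH\ \text{ in }M,\qquad \n_\mu H\le0\ \text{ on }\p M.
\]
\end{prop}

\begin{proof}
Work at a point where $\tau$ is diagonal. The index $i$ is not summed, and $O(\tau_i)$ stands for a term bounded in absolute value by $C\tau_i$. The unit vectors $\nu$ and $e_k$ have coordinates bounded by $x_0$, and $V\ge1-c$.

We have $V=x_0-cB(x,\nu)$ with the skew form $B(a,b)=a_0b_{n+1}-a_{n+1}b_0$. Hence \eqref{structure} gives
\begin{equation}\label{dV}
\n_iV=\tau_iW_i-c\ip Y{e_i},\qquad \n_i\n_iV+V=\n_W\tau_{ii}+x_0+V\tau_i^2-v\tau_i .
\end{equation}
Since $|Y|\le x_0$ and $c\ip Y\nu=x_0-V$, we have $c^2\ip Y{e_i}^2\le x_0^2-(x_0-V)^2\le 2x_0V$. Thus
\begin{equation}\label{gradV}
(\n_iV)^2\le2x_0V+O(\tau_i).
\end{equation}
The Codazzi equation and the Ricci identity give
\[
n\n_i\n_iR=\Delta\tau_{ii}+\sum_l(1-\tau_i\tau_l)(\tau_l-\tau_i)=\Delta\tau_{ii}+nR+O(\tau_i).
\]
Also $\n_i\n_iv+v=x_0\tau_i$. Inserting these identities and $f=VR-v$ into \eqref{evolution}, we get
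\begin{equation}\label{Ltau}
\cL\tau^i_i=2\n_iV\n_iR+R(V+x_0)+O(\tau_i).
\end{equation}
Differentiation of $H=\tr\tau^{-1}$ yields
\begin{equation}\label{LH}
\cL H=-\sum_i\frac1{\tau_i^2}\Big(\cL\tau^i_i+\frac{2V}{n}\sum_{k,l}\frac{(\n_k\tau_{il})^2}{\tau_l}\Big).
\end{equation}
As usual for inverse-concave speeds (cf.\ \cite{Andrews}), we keep only the terms with $k=l$ in the inner sum. By the Codazzi equation and the Cauchy-Schwarz inequality, they add up to
\[
\sum_l\frac{(\n_i\tau_{ll})^2}{\tau_l}\ge \frac{n(\n_iR)^2}{R}.
\]
By \eqref{Ltau} and \eqref{gradV}, the bracket in \eqref{LH} is therefore at least
\[
\frac{2V}{R}(\n_iR)^2+2\n_iV\n_iR+R(V+x_0)-C\tau_i\ \ge\ R\Big(V+x_0-\frac{(\n_iV)^2}{2V}\Big)-C\tau_i\ \ge\ -C'\tau_i .
\]
This proves the first inequality.

On $\p M$ we have $\ip{\p_tx}{E_{n+1}}=0$, so \eqref{evolution} and \eqref{frame} give $\n_\mu f=f\cot\theta$. There $V=s^2x_0$ and $Y=x_0E_{n+1}$, so \eqref{dV} and \eqref{bdry} give $\n_\mu V=csx_0=V\cot\theta$. Since also $\n_\mu v=v\cot\theta$, the quotient $R=(f+v)/V$ satisfies $\n_\mu R=0$.

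Let $e_\alpha$ be the principal directions tangent to $\p M$. By \eqref{frame}, $\n_\alpha\mu=\cot\theta\,e_\alpha$. Differentiating $\tau\mu=\tau_\mu\mu$ along $e_\alpha$ and using the Codazzi equation, we get $\n_\mu\tau_{\alpha\alpha}=\cot\theta\,(\tau_\mu-\tau_\alpha)$. As $\n_\mu\tau_{\mu\mu}=-\sum_\alpha\n_\mu\tau_{\alpha\alpha}$, we conclude that
\begin{equation}\label{H-bdry}
\n_\mu H=\cot\theta\sum_\alpha\big(\tau_\mu^{-2}-\tau_\alpha^{-2}\big)(\tau_\mu-\tau_\alpha)\le0 .\qedhere
\end{equation}
\end{proof}

\subsection{A priori estimates}
We use the following classical facts about a quasilinear problem
\[
\p_t\varphi=a^{ij}(z,\varphi,D\varphi)D_iD_j\varphi+b(z,\varphi,D\varphi),\qquad D_\eta\varphi=0,
\]
whose coefficients are smooth, with $(a^{ij})>0$, on an open set $\mathcal O$ of $1$-jets.
\begin{enumerate}
\item[(i)] A smooth initial function that satisfies the boundary condition and has its $1$-jets in $\mathcal O$ gives a solution for a short time. The solution is continuous in $C^2$ up to $t=0$ and smooth for $t>0$.
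\item[(ii)] Suppose that the $1$-jets of the solution stay in a compact subset of $\mathcal O$ for $t<T\le\infty$. Then all derivatives are bounded on $[t_0,T)$ for each $t_0>0$, and the solution continues beyond $T$ if $T<\infty$.
\end{enumerate}
Statement (ii) is the H\"older gradient estimate followed by the linear Schauder estimates; see \cite[Chapters IV, V, VIII, XII, XIII]{Lieberman} for both statements. They apply to \eqref{scalar} with $\mathcal O=\{(\varphi,z)\in U,\ |D\varphi|<1\}$.

Let $\varphi_0$ be the admissible function given by $\Sigma_0$, and let $[0,T^*)$ be the maximal interval on which the solution of \eqref{scalar} exists and is admissible.

\begin{prop}\label{C1}
On $[0,T^*)$, $\min\varphi$ is nondecreasing and $\max\varphi$ is nonincreasing. Moreover, $\rho$, $x_0$ and $1/\omega$ are bounded by a constant depending only on $\Sigma_0$.
\end{prop}

\begin{proof}
The first claim is the maximum principle, as every term on the right of \eqref{scalar} contains a derivative of $\varphi$.

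Integrating \eqref{scalar} over the hemisphere shows that
\[
I=\int_{\Sp^n_+}\int_0^{\varphi(z,t)}\rho(\psi,z)^{n+1}\,d\psi\,d\sigma
\]
does not depend on $t$. Fix $t$, and let $\delta>0$ be the minimum of $s/\rho=\cos\varphi+cz_{n+1}$, attained at $z_*$. Put $m=\min\varphi_0>0$. Since $|D\varphi|<1$,
\[
\cos(\varphi(z,t)-u)+cz_{n+1}\le\delta+2d(z,z_*)+u\qquad\text{for }0\le u\le m,
\]
where $d$ is the spherical distance. Hence
\[
I\ge s^{n+1}\int_{\Sp^n_+}\int_0^m\frac{du\,d\sigma}{(\delta+2d(z,z_*)+u)^{n+1}} .
\]
The right side diverges logarithmically as $\delta\to0$, uniformly in $z_*$. This bounds $\rho$, and with it $v=\rho\sin\varphi$.

Decomposing $E_0$ along $x$, $\nu$ and $TM$ gives $x_0^2=1+v^2+|\n v|^2$. Recall that $\n x_0=\tau\n v$ and $\tau>0$. At an interior maximum of $x_0$ we therefore have $\n v=0$. At a boundary maximum the derivatives of $v$ along $\p M$ vanish, so $|\n v|=v\cot\theta$ by \eqref{bdry}. In both cases $x_0^2\le1+v^2/s^2$ at that point. Thus $x_0$ is bounded, and so is $1/\omega=V/(s\rho)\le4x_0/s^2$.
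\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{flow-thm}}]
Fix $t_0\in(0,T^*)$. By Proposition \ref{C1} and (ii), all derivatives of $\varphi$ are bounded on $[t_0,T^*)$, and hence so is $\tau$. Proposition \ref{H-prop} and the maximum principle give
\[
H(\cdot,t)\le e^{C(t-t_0)}\max H(\cdot,t_0).
\]
If $T^*$ were finite, the solution would therefore continue beyond $T^*$ with $\tau>0$. So $T^*=\infty$.

Multiplying \eqref{scalar} by $\varphi$ and integrating, we get
\[
\frac d{dt}\int_{\Sp^n_+}\int_0^{\varphi}\psi\,\rho(\psi,z)^{n+1}\,d\psi\,d\sigma=-\frac sn\int_{\Sp^n_+}\frac{\rho^n|D\varphi|^2}{\omega}\,d\sigma .
\]
Thus $\int_0^\infty\!\int|D\varphi|^2\,d\sigma\,dt<\infty$, and $\varphi$ converges smoothly to a constant $\psi_*$ along some sequence of times tending to infinity. The monotonicity of $\min\varphi$ and $\max\varphi$, together with the derivative bounds, gives smooth convergence as $t\to\infty$. We have $\psi_*\ge\min\varphi_0>0$, and $\psi_*<\frac\pi2$ because $\rho$ is bounded on the equator. Propositions \ref{correspondence} and \ref{caps} complete the proof.
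\end{proof}

\section{The Alexandrov-Fenchel inequalities}\label{sec4}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Choose the origin so that $v>0$. By Lemma \ref{positive} and Proposition \ref{caps}, there is a unique $r$ with $f_{n,\theta}(r)=\A_{n,\theta}(\wh\Sigma)$, and it is enough for \eqref{AF} to show that
\begin{equation}\label{AF2}
\A_{k,\theta}(\wh\Sigma)\le f_{k,\theta}(r).
\end{equation}
If $\Sigma$ is strictly convex, the flow of Theorem \ref{flow-thm} keeps $\A_{n,\theta}$ fixed, so its limit is $\C_{\theta,r}$. As $\A_{k,\theta}$ does not decrease, \eqref{AF2} follows.

If $\Sigma$ is only convex, dilate it in the Poincar\'e ball by a factor $\lambda>1$ close to $1$. This preserves $\cH$, the contact angle and the condition $v>0$. Hyperbolic and Euclidean principal curvatures are related by $\kappa_i=\frac12(1-|y|^2)\kappa_i^e+p$, where $p=\frac12(1-|y|^2)v>0$ is the Euclidean support function. So the dilated hypersurface has principal curvatures
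\[
q\kappa_i+(\lambda-q)p>0,\qquad q=\frac{1-\lambda^2|y|^2}{\lambda(1-|y|^2)}\in(0,1).
\]
Letting $\lambda\to1$ proves \eqref{AF2} for $\Sigma$.

Caps clearly give equality. Conversely, suppose that equality holds for $\Sigma$ and some $k$. Let $\Sigma_+$ be the open set of interior points at which all $\kappa_i$ are positive. On $\Sigma$ the Hessian of $x_{n+1}$ has eigenvalues $x_{n+1}-\nu_{n+1}\kappa_i$, so $\Sigma_+$ contains the point where $x_{n+1}$ is largest.

Small variations compactly supported in $\Sigma_+$ keep $\Sigma$ convex and capillary, so they preserve the inequality \eqref{AF}. By Proposition \ref{variation}, there is therefore a constant $\gamma>0$ with $H_k=\gamma H_n$ on $\Sigma_+$. With $K=\max_\Sigma\max_i\kappa_i$, this gives
\[
\gamma=H_{n-k}\Big(\frac1{\kappa_1},\dots,\frac1{\kappa_n}\Big)\ge\binom nk^{-1}\frac{1}{K^{n-k-1}\min_i\kappa_i}\qquad\text{on }\Sigma_+ .
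\]
Thus the principal curvatures have a positive lower bound on $\Sigma_+$. By connectedness, $\Sigma$ is strictly convex and $H_k=\gamma H_n$ everywhere. For $f=VR-v$, formula \eqref{monotone} now gives
\[
\int_\Sigma V\,\frac{H_kH_{n-1}-H_{k-1}H_n}{H_n}\,dA=\int_\Sigma fH_k\,dA=\gamma\int_\Sigma fH_n\,dA=0 .
\]
By \eqref{newton}, $\Sigma$ is umbilical. Since $n\ge2$, we get $\tau=\tau_0\,\mathrm{Id}$ with $\tau_0$ constant, and $a=x-\tau_0\nu$ is a constant vector.

The principal curvatures of the compact hypersurface $\p\Sigma\subset\cH$ all equal $1/(s\tau_0)$, so it is a geodesic sphere. Move its center to $E_0$ and take the cap $\C_{\theta,r'}$ with the same boundary. By \eqref{frame}, $\Sigma$ and $\C_{\theta,r'}$ have the same normal and the same curvature along this boundary, hence the same vector $a$. So $\Sigma$ lies in $\{x\in\cH^+:\ip ax=-1\}=\C_{\theta,r'}$. Both are radial graphs over $\bar\Sp^n_+$, and so they coincide.
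\end{proof}

We close with a comment on the hypotheses.

\begin{rem}
If $\max\varphi_0<\frac\pi2$, the constant solutions are barriers and the bound for $\rho$ in Proposition \ref{C1} is immediate. The conservation of $I$ covers the remaining initial data, and this is why no enclosing cap is needed. The restriction $\theta\le\frac\pi2$ is still needed for the sign in \eqref{H-bdry}, as it is in \cite{MW}. The equation is quasilinear because $H_{n-1}/H_n$ is linear in $\tau$, so the method is specific to comparisons with $\A_{n,\theta}$.
\end{rem}

\end{document}
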